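# A direct proof of the characterisation of Laver ultrafilters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horvath and Özalp characterised the ultrafilters $\mathcal U$ for which the Laver forcing $\mathbb L_{\mathcal U}$ has the Laver property. We give a short proof of their theorem from the definitions. It needs no pure decision theorem, no fusion, no recursive construction, and no lemma for changing the width of a slalom.

## 1. The theorem

Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$. "For almost all $i$" means "for all $i$ in some member of $\mathcal U$".

A condition in $\mathbb L_{\mathcal U}$ is a tree $p\subseteq\omega^{<\omega}$ with a node $r$, its *stem*, such that every node of $p$ is comparable with $r$ and
$$\operatorname{succ}_p(s)=\{i:s^\frown i\in p\}\in\mathcal U\qquad\text{whenever } r\subseteq s\in p.$$
We write $q\le p$ if $q\subseteq p$. For $s\in p$, the nodes of $p$ comparable with $s$ form a condition $p|s$. The generic real $\dot\ell$ is the union of the stems of the conditions in the generic filter.

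A forcing has the **Laver property** if the following holds. Given nonempty finite sets $K_n$, a name $\dot f$ for an element of $\prod_n K_n$, and a condition $p$, there are $q\le p$ and a ground-model sequence of sets $S(n)\subseteq K_n$ such that
$$|S(n)|\le n+1\quad\text{and}\quad q\Vdash\dot f(n)\in S(n)\qquad\text{for all }n.$$
Such an $S$ is called a *slalom of width* $n+1$.

We call $\mathcal U$ a **Laver ultrafilter** if, for every sequence $\langle c_n:n\in\omega\rangle$ of functions on $\omega$ with finite ranges, there is $A\in\mathcal U$ with $|c_n[A]|\le n+1$ for all $n$. This is [HÖ, Definition 2.1], with each finite partition written as the set of fibres of a function.

**Theorem** (Horvath–Özalp [HÖ, Theorem 2.8]). *$\mathbb L_{\mathcal U}$ has the Laver property if and only if $\mathcal U$ is a Laver ultrafilter.*

## 2. Earlier proofs and what is new

Fernández-Bretón [F, Theorem 3.6] proved that $\mathbb L_{\mathcal U}$ has the Laver property when $\mathcal U$ is a stable ordered union ultrafilter. I know of two proofs of a full characterisation. One is in [HÖ]. The other was found independently by Guzmán, Nieto-de la Rosa and Ramos-García [GNR, Theorem 3.5]. Their result is stated in terms of the Katětov order and also covers arbitrary coideals, which are not treated here.

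To obtain the Laver property, both proofs begin with the pure decision theorem, which says that any sentence can be decided without lengthening the stem. They use it in a fusion to build a tree whose nodes decide initial segments of $\dot f$.

- In [HÖ], a double recursion, on $n$ and backwards along the tree, then attaches values and partitions to the nodes. The hypothesis is applied at each node, and a count over the levels gives width $n^3$.
- In [GNR], the fusion also builds a slalom at each node. A second pruning by pure decision and an argument by cases give width $(n+1)^2$.

Both then rely on the fact that the Laver property does not depend on the width.

**What is new here is the proof.** We choose the slalom first, without preparing the tree, and then delete the nodes at which a value outside the slalom can be forced. A node at which no value can be forced does no harm, so we never have to arrange that a node decides anything. This removes pure decision, the fusion and the recursions. The hypothesis on $\mathcal U$ is applied once, and both implications give the bound $n+1$ directly. Only the basic properties of the forcing relation are assumed.

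Several ingredients are borrowed. Asking what some condition with a given stem can force, and gluing such conditions as in (2) below, are standard devices from rank arguments and proofs of pure decision; compare [BD] and [JS]. Both [HÖ] and [GNR] enumerate the nodes so that only finitely many contribute to each $S(n)$. The name used for the converse is a variant of the one in [HÖ]. We drop an index shift from it, which makes their passage to width $2^n$ unnecessary.

## 3. Proof

### If $\mathcal U$ is a Laver ultrafilter, then $\mathbb L_{\mathcal U}$ has the Laver property

Fix a name $\dot f$ for an element of $\prod_nK_n$ and a condition $p$ with stem $r$. For $n\in\omega$ and $s\in\omega^{<\omega}$, let
$$D_n(s)=\{a\in K_n:\text{some condition with stem $s$ forces }\dot f(n)=a\}.$$
We allow this set to be empty. For each $n$ and $s$,
$$|D_n(s)|\le1,\tag{1}$$
$$D_n(s^\frown i)\subseteq D_n(s)\quad\text{for almost all }i.\tag{2}$$

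Statement (1) holds because the intersection of two conditions with the same stem is a condition.

Suppose (2) fails. Since $K_n$ is finite and $\mathcal U$ is an ultrafilter, there are $a\in K_n\setminus D_n(s)$ and $B\in\mathcal U$ such that, for each $i\in B$, some condition $p_i$ with stem $s^\frown i$ forces $\dot f(n)=a$. Then $\bigcup_{i\in B}p_i$ is a condition with stem $s$. Each of its extensions is compatible with some $p_i$, so it forces $\dot f(n)=a$. This contradicts $a\notin D_n(s)$.

**The slalom.** Enumerate $\omega^{<\omega}$ as $s_0,s_1,\dots$, and partition $\omega$ into the intervals $I_m=[\,m(m+1),\,(m+1)(m+2)\,)$. Each function
$$c_m(i)=\big\langle D_n(s_k{}^\frown i):k<m,\ n\in I_m\big\rangle$$
has finite range. So there is $A\in\mathcal U$ with $|c_m[A]|\le m+1$ for all $m$. For $n\in I_m$, put
$$S(n)=D_n(r)\ \cup\ \bigcup_{k<m}\ \bigcup_{i\in A}D_n(s_k{}^\frown i).$$
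By (1) and the choice of $A$, each $k<m$ contributes at most $m+1$ elements. Hence
$$|S(n)|\le1+m(m+1)\le n+1.$$

**The condition.** Call a node $s$ *good* if $D_n(s)\subseteq S(n)$ for all $n$. The stem $r$ is good.

If $s=s_k$ is good, then $s^\frown i$ is good for almost all $i$. Indeed, if $i\in A$, then $D_n(s^\frown i)\subseteq S(n)$ for every $n\in\bigcup_{m>k}I_m$, by the definition of $S$. For each of the finitely many remaining $n$, the inclusion holds for almost all $i$, by (2) and the goodness of $s$.

It follows that
$$q=\{t\in p:\text{every $s$ with $r\subseteq s\subseteq t$ is good}\}$$
is a condition below $p$, with stem $r$. Suppose $q'\le q$ forces $\dot f(n)=a$. The stem $t$ of $q'$ lies in $q$ and extends $r$, so it is good. Thus $a\in D_n(t)\subseteq S(n)$. Since the conditions deciding $\dot f(n)$ are dense, $q\Vdash\dot f(n)\in S(n)$ for every $n$. ∎

### If $\mathbb L_{\mathcal U}$ has the Laver property, then $\mathcal U$ is a Laver ultrafilter

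Let $\langle c_n:n\in\omega\rangle$ be functions on $\omega$ with finite ranges. Apply the Laver property to $K_n=(\operatorname{ran}c_n)^{n+1}$ and the name given by
$$\dot f(n)=\big\langle c_n(\dot\ell(0)),\dots,c_n(\dot\ell(n))\big\rangle.$$
We obtain a condition $q$ and sets $S(n)\subseteq K_n$ of size at most $n+1$ such that $q\Vdash\dot f(n)\in S(n)$ for all $n$.

Let $r$ be the stem of $q$, let $d=|r|$, and let $B=\operatorname{succ}_q(r)\in\mathcal U$. For each $i\in B$, the condition $q|(r^\frown i)$ forces $\dot\ell(d)=i$. Therefore, for all $n\ge d$,
$$c_n[B]\subseteq\{v(d):v\in S(n)\},$$
and so $|c_n[B]|\le n+1$. Choose $A\subseteq B$ in $\mathcal U$ on which the finitely many functions $c_n$ with $n<d$ are constant. Then $|c_n[A]|\le n+1$ for all $n$. ∎

**Remark.** In the first implication, $q$ has the same stem as $p$ and $|S(0)|\le1$, so $q$ decides $\dot f(0)$. For these ultrafilters, pure decision is thus a consequence of the argument.
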